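\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textsc{Definition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textsc{Remark}}
\numberwithin{equation}{subsection}

\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ed}{\mathcal{E}^{\dagger}_L}
\newcommand{\Fd}{\mathcal{F}^{\dagger}}
\newcommand{\Fb}{\bar{\mathrm{F}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Our}{\widehat{\mathcal{O}_L^{\mathrm{unr}}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ray}{\mathrm{Ray}}

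\begin{document}

\title[Swan conductors in rank one]{A direct comparison of arithmetic and
differential Swan conductors in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H25; Secondary 11S15, 14F30}
\keywords{$p$-adic differential equations, Swan conductor,
Artin--Schreier--Witt theory}

\begin{abstract}
Let $\V$ be a rank one $p$-adic representation, with finite local monodromy,
of the absolute Galois group of $k(\!(t)\!)$, where $k$ has characteristic $p$
and need not be perfect. B.~Chiarellotto and A.~Pulita proved that Kato's Swan
conductor of $\V$ equals Kedlaya's differential Swan conductor of
$\D^{\dagger}(\V)$. We give a short elementary proof. We lift the
Artin--Schreier--Witt equation of $\V$ to characteristic zero, and expand a
solution in a Taylor series. After rescaling, the expansion has integral
coefficients and its reduction satisfies $z^p-z=\lambda X$. This determines the
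radius of convergence, with no need to compute $\D^{\dagger}(\V)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\E=k(\!(t)\!)$, with $k$ of characteristic $p>0$, and let $\V$ be a
$p$-adic representation of $\G_\E$ with finite local monodromy. The wild
ramification of $\V$ can be measured by a Swan conductor, or by the radius of
convergence of the associated differential module $\D^{\dagger}(\V)$. For $k$
perfect the two measures agree, by the work of S.~Matsuda, N.~Tsuzuki and
R.~Crew (cf.\ \cite{Ma95}, \cite{Ts98}, \cite{Cr00}). For general $k$ the
\emph{arithmetic Swan conductor} is due to K.~Kato in rank one, and to A.~Abbes
and T.~Saito in any rank (cf.\ \cite{Ka89}, \cite{AS02}). The
\emph{differential Swan conductor}, which also involves the derivations along a
$p$-basis of $k$, is due to K.~Kedlaya (cf.\ \cite{Ke07}).

We know two proofs that these conductors agree in rank one. That of
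B.~Chiarellotto and A.~Pulita \cite{CP09} computes $\D^{\dagger}(\V)$. It rests
on the theory of $\boldsymbol{\pi}$-exponentials of \cite{Pu07}, which produces
an explicit Kummer generator from Lubin--Tate torsion points. The character is
then split into co-monomials, the radius of each one is computed near $\rho=0$,
and the result is carried to $\rho=1$ by solvability and log-concavity. The
second proof combines two theorems. L.~Xiao \cite{Xi10} identifies Kedlaya's
conductor with that of Abbes and Saito in any rank, by lifting rigid spaces to
characteristic zero and comparing connected components. Abbes and Saito
\cite{AS09} identify their conductor with Kato's.

In this paper we prove the theorem of Chiarellotto and Pulita, under the same
hypotheses and for every $p$, without any of these tools (cf.\ Theorem
\ref{main}). Let $d$ be Kato's conductor. The radius of $\D^{\dagger}(\V)$ is
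that of the Taylor series of a Kummer generator of a certain cyclic extension
of the bounded Robba ring. Any other set of generators of the extension gives
the same radius, so the Kummer generator need not be known. We use the
components of a solution $y$ of the Artin--Schreier--Witt equation
$\wp(y)=A$, written unchanged in characteristic zero. There $\wp$ is additive
only up to multiples of $p$, but these are negligible when $\rho$ is close to
$1$. It follows that, on the disk of normalized radius $\rho^d$, the increment
of $y$ is a vector of integral power series. If $d>0$, its last component
reduces to a solution of $z^p-z=\lambda X$, where $\lambda\neq0$ for at least
one derivation. No polynomial solves this equation, hence the radius is
exactly $\rho^d$. Beyond the constructions needed to state the theorem, we use
only the basic properties of Witt vectors, Hensel's lemma, Hilbert's
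Theorem~90 and the Cartier operator. The method gives neither the explicit
formulas of \cite{CP09} nor the higher rank case of \cite{Xi10}.

Several of the ideas are borrowed. The principle that radii of convergence
measure the disks over which a covering splits is well known (cf.\
\cite[\S5]{Ke05}, \cite{Ma04}, \cite{Xi10}, \cite{BP17}). The principle that a
lifting to a thin annulus behaves like its reduction is that of
\cite[\S1]{Xi10}, where it is credited to Kedlaya. Lemma \ref{increment} is a
one-variable form, in characteristic zero, of the computation of Witt vectors
on a dilatation in \cite{AS09} (see also \cite{Ya17}). Lemma \ref{nonzero} is
due to Kato. We reprove it with the Cartier operator, by an argument which
appears in \cite[\S7]{CP09} and is attributed there to J.~Oesterl\'e. What we
add is the passage between the two characteristics by a single polynomial
congruence (Lemma \ref{integrality}), which replaces both the
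$\boldsymbol{\pi}$-exponentials and the rigid geometry.

\subsection*{Plan of the article}
Section \ref{sec:notation} fixes the notation. Sections \ref{sec:diff} and
\ref{sec:arith} recall the two conductors. In Section \ref{sec:functor} we
dispose of the residual and tame parts of a character, and lift the equation
of its wild part. The theorem is proved in Section \ref{sec:comparison}.

\section{Notation and generalities}\label{sec:notation}

\subsection{Rings and derivations}\label{setting}
The setting is that of \cite{CP09}. Let $K/\mathbb{Q}_p$ be a finite extension
with residue field $\mathbb{F}_q$. Let $k\supseteq\mathbb{F}_q$ be a field with
a finite $p$-basis $\bar u_1,\dots,\bar u_r$, and let $\E=k(\!(t)\!)$. Fix a
Cohen ring $\mathrm{C}_k$ of $k$ and liftings $u_1,\dots,u_r\in\mathrm{C}_k$ of
the $p$-basis. Let $L$ be the fraction field of
$\OO_L:=\OO_K\otimes_{\W(\mathbb{F}_q)}\mathrm{C}_k$.

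For $0<\rho<1$, let $\B_\rho$ be the ring of series
$f=\sum_{i\in\mathbb{Z}}f_iT^i$ with bounded coefficients in $L$, such that
$|f_i|\rho^i\to0$ as $i\to-\infty$. It carries the multiplicative norm
$|f|_\rho:=\max_i|f_i|\rho^i$. The rings $\B_\rho$ increase with $\rho$, and
their union is the bounded Robba ring $\Ed$. For the Gauss norm $\sup_i|f_i|$,
this is a henselian discretely valued field with residue field $\E$.

We set $u_0:=T$, $\bar u_0:=t$ and $\partial_j:=\dd/\dd u_j$ for
$0\le j\le r$. The extensions and reductions of these derivations are again
denoted by $\partial_j$. On any $\mathbb{Q}$-algebra on which $\partial_j$ acts,
Leibniz's rule shows that the \emph{Taylor expansion}
\begin{equation}
\tau_j(x):=\sum_{n\ge0}\frac{u_j^n\,\partial_j^n(x)}{n!}\,X^n
\end{equation}
is a ring homomorphism. The following estimate is standard.

\begin{lemma}\label{divided}
The operator $u_j^n\partial_j^n/n!$ preserves $\OO_L$ and its completed maximal
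unramified extension $\Our$. Applied to $\sum f_iT^i\in\Ed$, it does not
increase the absolute value of any coefficient $f_i$.
\end{lemma}

\begin{proof}
For $j=0$ the operator multiplies $f_i$ by $\binom in$. For $j\ge1$ it acts on
each $f_i$ separately, so it suffices to prove the first assertion. Choose $s$
with $p^s\in n!\,\mathbb{Z}_p$. The residue field $\kappa$ of either ring
satisfies $\kappa=\kappa^{p^s}[\bar u_1,\dots,\bar u_r]$. Hence the elements
$x^{p^s}u^I$, with $x$ in the ring and $u^I$ a monomial in $u_1,\dots,u_r$,
span a dense $\OO_K$-submodule. Modulo $p^s$ one has
$\partial_j^n(x^{p^s}u^I)\equiv x^{p^s}\partial_j^n(u^I)$, which is divisible
by $n!$.
\end{proof}

\subsection{Witt vectors}\label{witt}
For a ring $R$, let $\W_m(R)$ be the group of Witt vectors $x=(x_0,\dots,x_m)$
(cf.\ \cite[II, \S6]{Se68}). We write $\oplus$ and $\ominus$ for its
operations. The phantom component $\phi_m(x):=\sum_ip^ix_i^{p^{m-i}}$ is
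additive. The $n$-th components of $x\oplus x'$ and $x\ominus x'$ have the form
\begin{equation}\label{isobaric}
x_n\pm x'_n+P_n^{\pm}(x_0,\dots,x_{n-1},x'_0,\dots,x'_{n-1}),
\end{equation}
where $P_n^\pm$ has integer coefficients and is \emph{isobaric} of weight
$p^n$, the variables $x_i,x_i'$ having weight $p^i$. So, over a field with an
ultrametric absolute value, $\|x\|:=\max_i|x_i|^{p^{m-i}}$ satisfies
$\|x\oplus x'\|\le\max(\|x\|,\|x'\|)$, and likewise for $\ominus$.

For $R$ of \emph{any} characteristic we set
\[
\Fb(x):=(x_0^p,\dots,x_m^p),\qquad \wp(x):=\Fb(x)\ominus x .
\]
These maps are additive if $pR=0$. By \eqref{isobaric},
\begin{equation}\label{triangular}
\wp(x)_n=x_n^p-x_n+R_n(x_0,\dots,x_{n-1}),
\end{equation}
where $R_n$ is an integer polynomial without constant or linear terms.

\section{The differential Swan conductor}\label{sec:diff}

\subsection{Radius of convergence}
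For a series $S=\sum s_nX^n$ over a field with an ultrametric absolute value,
we set $\Ray(S):=\min(1,\liminf_n|s_n|^{-1/n})$. If $S$ is a polynomial in
$S_1,\dots,S_l$ with coefficients in that field, then
\begin{equation}\label{ring}
\Ray(S)\ge\min_i\Ray(S_i).
\end{equation}

Let $\M$ be a rank one $\nabla$-module over $\Ed$ with basis $\e$. Let
$\nabla_j$ be the action of $\partial_j$, and write
$\nabla_j^n(\e)=G_{j,n}\e$. For $\rho$ close to $1$ the $G_{j,1}$, and hence
all the $G_{j,n}$, lie in $\B_\rho$. The \emph{generic radius of convergence}
$T(\M,\rho)$ is the minimum over $j$ of the ratios
$|\partial_j|_{\mathrm{Sp}}/|\nabla_j|_{\mathrm{Sp}}$ of spectral norms relative
to $|\cdot|_\rho$ (cf.\ \cite[2.4.6]{Ke07}). We use it in its usual form
\begin{equation}\label{radius}
T(\M,\rho)=\min_{0\le j\le r}
\Ray\Bigl(\sum_{n\ge0}\frac{u_j^n\,G_{j,n}}{n!}X^n\Bigr),
\end{equation}
where $\Ray$ is taken for $|\cdot|_\rho$. The two forms agree because
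$|n!|^{1/n}\to|p|^{1/(p-1)}$ and
\[
|\partial_j|_{\mathrm{Sp}}=|p|^{1/(p-1)}\,|u_j|_\rho^{-1},\qquad
|\nabla_j|_{\mathrm{Sp}}=\max\bigl(|\partial_j|_{\mathrm{Sp}},\
\limsup_n|G_{j,n}|_\rho^{1/n}\bigr)
\]
(cf.\ \cite[Prop.~1.3]{CD94}, \cite[(1.1.7.1), 2.1.5, \S2.2]{Ke07}).

\begin{definition}[{cf.\ \cite[\S2.5, \S2.8]{Ke07}}]
If $T(\M,\rho)=\rho^\beta$ for all $\rho<1$ close to $1$, the
\emph{differential Swan conductor} of $\M$ is $\sw^\nabla(\M):=\beta$.
\end{definition}

\subsection{The module attached to a character}
Let $\alpha:\G_\E\to\OO_K^\times$ be a continuous character with \emph{finite
local monodromy}, that is, with finite image on inertia. Let $\V=\V(\alpha)$ be
the corresponding representation, with basis $\e_\V$. One sets (cf.\
\cite[\S3.3]{Ke07})
\[
\widetilde{\OO}:=\Our\otimes_{\OO_L^{\mathrm{unr}}}\OO_{\Ed}^{\mathrm{unr}},
\qquad \D^{\dagger}(\V):=(\V\otimes_{\OO_K}\widetilde{\OO})^{\G_\E}.
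\]
This module is free of rank one over $\OO_{\Ed}$, with
$\nabla_j=1\otimes\partial_j$.

We call \emph{period} of $\alpha$ a unit $x$ of $\widetilde{\OO}[1/p]$ such that
$\gamma(x)=\alpha(\gamma)^{-1}x$ for all $\gamma\in\G_\E$. Then $\e_\V\otimes x$
is a basis of $\D^{\dagger}(\V)[1/p]$, in which $G_{j,n}=\partial_j^n(x)/x$. So,
for $\rho$ close to $1$, formula \eqref{radius} reads
\begin{equation}\label{period}
T(\D^{\dagger}(\V),\rho)=\min_{0\le j\le r}\Ray\bigl(\tau_j(x)/x\bigr).
\end{equation}

\section{The arithmetic Swan conductor}\label{sec:arith}

\subsection{Kato's filtration}\label{kato}
Given $a\in\W_m(\E)$, choose $\bar y\in\W_m(\E^{\mathrm{sep}})$ with
$\wp(\bar y)=a$. We say that $a$ \emph{represents} the character
\[
\G_\E\to\W_m(\mathbb{F}_p)=p^{-m-1}\mathbb{Z}/\mathbb{Z}
\subset\mathbb{Q}_p/\mathbb{Z}_p,\qquad
\gamma\mapsto\gamma(\bar y)\ominus\bar y .
\]
This character depends only on $a$ modulo $\wp(\W_m(\E))$, and the fixed field
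of its kernel is $\E(\bar y_0,\dots,\bar y_m)$. Every character $\chi$ of
$p$-power order is obtained in this way. For integers $d\ge0$, consider the
subgroups
\[
\Fil_d\W_m(\E):=\{a\;|\;v_t(a_i)\ge-dp^{i-m}\text{ for all }i\}.
\]

\begin{definition}[cf.\ \cite{Ka89}]
The \emph{arithmetic Swan conductor} $\sw(\chi)$ is the least $d\ge0$ such that
$\chi$ is represented by an element of $\Fil_d\W_m(\E)$, for some $m$. The
conductor of a character of finite order is that of its $p$-primary part.
\end{definition}

We fix an embedding of the roots of unity of $K$ in $\mathbb{Q}/\mathbb{Z}$. For
$\alpha$ with finite local monodromy, $\sw(\V(\alpha))$ is the conductor of a
character $\G_\E\to\OO_K^\times$ of finite order which agrees with $\alpha$ on
inertia. A particular such character is chosen in \cite[\S4.4]{CP09}, but the
choice does not matter. Indeed, replacing $a$ by $(0,a_0,\dots,a_m)$ changes
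neither the character nor the level of the filtration, so the characters of
conductor at most $d$ form a group. This group contains the unramified
characters of finite order, whose $p$-primary parts are represented in
$\W_m(k)$.

\subsection{The leading term}
For $a\in\Fil_d\W_m(\E)$ and $0\le j\le r$, we set
\begin{equation}\label{lambda}
\lambda_j:=\Bigl(t^d\,\bar u_j\sum_{i=0}^m
a_i^{p^{m-i}-1}\partial_j(a_i)\Bigr)\Big|_{t=0}\in k .
\end{equation}
This makes sense because $\bar u_j\partial_j$ maps each $k\,t^n$ to itself.

\begin{lemma}[Kato]\label{nonzero}
If $a\in\Fil_d\W_m(\E)$ represents $\chi$ and $d=\sw(\chi)>0$, then
$\lambda_j\ne0$ for some $j$.
\end{lemma}

\begin{proof}
Let $c_i$ be the term of degree $-dp^{i-m}$ of the series $a_i$ (zero if this
degree is not an integer), and let $c:=(c_0,\dots,c_m)$. In $\Omega^1_\E$,
\begin{equation}\label{rsw}
\sum_{i=0}^m c_i^{p^{m-i}-1}\dd c_i
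=t^{-d}\sum_{j=0}^r\lambda_j\frac{\dd\bar u_j}{\bar u_j}.
\end{equation}
Suppose that this form vanishes. The Cartier operator is an additive map on
closed forms, which kills $\dd x$ and sends $x^{p^s-1}\dd x$ to
$x^{p^{s-1}-1}\dd x$ for $s\ge1$ (cf.\ \cite[Ch.~0, \S2]{Il79}). Applying it
$m-n$ times gives $\sum_{i\le n}c_i^{p^{n-i}-1}\dd c_i=0$, for each $n\le m$. By
induction on $n$ we get $\dd c_n=0$, that is, $c_n\in\E^p$.

Thus $c=\Fb(e)$, where $e\in\Fil_{d-1}\W_m(\E)$ because $d/p<d$. By
\eqref{isobaric}, the term of degree $-dp^{n-m}$ of $(a\ominus c)_n$ is
$(c\ominus c)_n=0$, so $a\ominus c\in\Fil_{d-1}\W_m(\E)$ as well. Then $\chi$ is
represented by $a\ominus\wp(e)=(a\ominus c)\oplus e\in\Fil_{d-1}\W_m(\E)$, which
contradicts $d=\sw(\chi)$.
\end{proof}

\begin{remark}
Up to sign, \eqref{rsw} represents Kato's refined Swan conductor of $\chi$. We
shall not need this.
\end{remark}

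\section{Fontaine's functor in rank one}\label{sec:functor}

The group $\OO_K^\times$ is the product of its roots of unity of $p$-power
order, of $\boldsymbol{\mu}_{q-1}$, and of a closed torsion-free subgroup. A
character with finite local monodromy decomposes accordingly as
\[
\alpha=\chi\cdot\alpha_{\mathrm{tame}}\cdot\alpha_{\mathrm{res}} .
\]
The image of inertia under $\alpha_{\mathrm{res}}$ is finite and torsion-free.
So $\alpha_{\mathrm{res}}$ is unramified, and $\sw(\V(\alpha))=\sw(\chi)$. We
choose a period for each factor.

\subsection{The residual case}\label{residual}
By Hilbert's Theorem 90 over $k$ and successive approximation,
$\alpha_{\mathrm{res}}$ has a period $w$ which is a unit of $\Our$ (cf.\
\cite[A1.2]{Fo90}). The coefficients of $\tau_j(w)/w$ are Galois invariant, and
they are integral by Lemma \ref{divided}. Hence
$\tau_j(w)/w\in1+X\OO_L[\![X]\!]$.

\subsection{The tame case}\label{tame}
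By Hilbert's Theorem 90, $\alpha_{\mathrm{tame}}$ has a period $h$ in a finite
unramified extension of $\Ed$, and $f:=h^{q-1}\in\Ed$. Take $\rho$ so close to
$1$ that $f^{\pm1}\in\B_\rho$. By Lemma \ref{divided}, the coefficients of
$\tau_j(f)/f$ lie in the unit ball of $\B_\rho$. The same then holds for
\[
\tau_j(h)/h=\bigl(\tau_j(f)/f\bigr)^{1/(q-1)},
\]
because the binomial series with exponent $1/(q-1)$ has coefficients in
$\mathbb{Z}_p$.

\subsection{The wild case}\label{wild}
Let $\Fd/\Ed$ be the finite unramified extension whose residue field is the
fixed field of $\ker\chi$. By Hilbert's Theorem 90, $\chi$ has a period
$g\in\Fd$. Its stabilizer is $\ker\chi$, so it generates $\Fd$.

Let $d:=\sw(\chi)$, and let $a\in\Fil_d\W_m(\E)$ represent $\chi$. Lift each
$a_i$ to a series $A_i\in\OO_L[\![T]\!][T^{-1}]$ with $v_T(A_i)\ge-dp^{i-m}$,
and consider the equation
\begin{equation}\label{lifted}
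\wp(y)=A,\qquad A:=(A_0,\dots,A_m).
\end{equation}
By \eqref{triangular}, its $n$-th component is
$y_n^p-y_n=A_n-R_n(y_0,\dots,y_{n-1})$. So Hensel's lemma lifts a solution
$\bar y$ of $\wp(\bar y)=a$, one component at a time, to a solution
$y\in\W_m(\OO_{\Fd})$ of \eqref{lifted}. Since the $\bar y_i$ generate the
residue field of $\Fd$, we obtain
\begin{equation}\label{generators}
\Ed[g]=\Fd=\Ed[y_0,\dots,y_m].
\end{equation}

\section{Comparison of the two conductors}\label{sec:comparison}

We can now prove the following.

\begin{theorem}[Chiarellotto--Pulita]\label{main}
In the setting of Section \ref{setting}, let $\V$ be a rank one representation
of $\G_\E$ over $\OO_K$ with finite local monodromy. Then
$T(\D^{\dagger}(\V),\rho)=\rho^{\sw(\V)}$ for all $\rho<1$ close to $1$. Hence
\[
\sw(\V)=\sw^\nabla(\D^{\dagger}(\V)).
\]
\end{theorem}

We need one lemma for each side of equation \eqref{lifted}.

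\subsection{An integrality lemma}

\begin{lemma}\label{integrality}
There is an integer $N\geq 0$, depending only on $p$ and $m$, with the following
property. Let $\Omega$ be a field with an ultrametric absolute value, and let
$y\in\W_m(\Omega)$ satisfy $|p|\cdot\max(1,\|y\|)^N<1$. Let
$z\in\W_m(\Omega[\![X]\!])$ vanish at $X=0$, and suppose that
\[
b:=\wp(y\oplus z)\ominus\wp(y)
\]
lies in $\W_m(\OO_\Omega[\![X]\!])$. Then $z\in\W_m(\OO_\Omega[\![X]\!])$, and
the reductions modulo the maximal ideal of $\OO_\Omega$ satisfy
$\wp(\bar z)=\bar b$.
\end{lemma}

\begin{proof}
Let $Y,Z$ be vectors of indeterminates, and set
$H(Y,Z):=\wp(Y\oplus Z)\ominus\wp(Y)$. Since $\wp$ is additive modulo $p$,
\[
H(Y,Z)_n=\wp(Z)_n+p\,Q_n(Y,Z),\qquad Q_n\in\mathbb{Z}[Y,Z].
\]
Let $N$ bound the degrees of $Q_0,\dots,Q_m$. As $|y_i|\le\max(1,\|y\|)$, the
coefficients of $p\,Q_n(y,Z)$ have absolute value less than $1$. Hence the
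polynomial map $Z\mapsto H(y,Z)$ has coefficients in $\OO_\Omega$ and reduces to
$\wp$. It has no constant term. By \eqref{triangular} its linear part $J$
reduces to $-\mathrm{Id}$, so $J\in GL_{m+1}(\OO_\Omega)$.

Let $z^{(s)},b^{(s)}\in\Omega^{m+1}$ be the vectors of coefficients of $X^s$ in
$z$ and $b$. The equation $H(y,z)=b$ shows that $Jz^{(s)}-b^{(s)}$ is given by
polynomials over $\OO_\Omega$ in the entries of $z^{(1)},\dots,z^{(s-1)}$. By
induction every $z^{(s)}$ is integral. Reducing $H(y,z)=b$ gives
$\wp(\bar z)=\bar b$.
\end{proof}

\subsection{The increment of $A$}
Let $d$, $a$ and $A$ be as in Section \ref{wild}. For a series $S(X)$, or a
vector of series, we write
\[
S^*(X):=S(T^dX).
\]

\begin{lemma}\label{increment}
Fix $j$, and let $b:=\tau_j(A)\ominus A$, where $\tau_j$ acts on each component.
Then $b^*\in\W_m(\OO_L[\![T,X]\!])$. If $d>0$, the reduction of $b^*$ modulo $T$
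and the maximal ideal of $\OO_L$ is $(0,\dots,0,\lambda_jX)$.
\end{lemma}

\begin{proof}
Since $b$ vanishes at $X=0$, we may write $b_n=\sum_{s\ge1}b_{n,s}X^s$. By Lemma
\ref{divided}, all the coefficients of $\tau_j(A_i)$ lie in
$\OO_L[\![T]\!][T^{-1}]$ and have $T$-adic valuation at least $-dp^{i-m}$. By
\eqref{isobaric}, $b_{n,s}$ lies in the same ring and
$v_T(b_{n,s})\ge-dp^{n-m}$. The coefficient of $X^s$ in $b_n^*$ therefore
satisfies
\[
v_T(T^{sd}b_{n,s})\ge d\,(s-p^{n-m})\ge0 .
\]
If $d>0$, the last inequality is strict unless $(n,s)=(m,1)$. To find
$b_{m,1}$, take the coefficient of $X$ in
$\phi_m(b)=\tau_j(\phi_m(A))-\phi_m(A)$. This gives
\[
p^m\,b_{m,1}=u_j\partial_j(\phi_m(A))
=p^m\,u_j\sum_{i=0}^mA_i^{p^{m-i}-1}\partial_j(A_i).
\]
By \eqref{lambda}, $T^db_{m,1}$ reduces to $\lambda_j$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $\V=\V(\alpha)$ and keep the notation of Section \ref{sec:functor}, so that
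$d=\sw(\V)$. By \eqref{generators} we can write $g$ as a polynomial in the
$y_i$, and each $y_i$ as a polynomial in $g$, with coefficients in $\Ed$. Fix
such polynomials. For every $\rho<1$ close enough to $1$:
\begin{enumerate}
\item[(i)] their coefficients lie in $\B_\rho$, and so do $f^{\pm1}$ and the
$\partial_j(g)/g$;
\item[(ii)] $|p|\,\rho^{-dN}<1$, with $N$ as in Lemma \ref{integrality}.
\end{enumerate}
Fix such a $\rho$. Extend $|\cdot|_\rho$ in any way from the fraction field of
$\B_\rho$ to an absolute value on $\Fd$, and call $\Omega$ the resulting valued
field. (An ultrametric absolute value extends to every field extension. We
need neither that $\Omega$ be complete nor that $\partial_j$ be continuous on
it.) From now on, radii and reductions refer to $\Omega$. Note that
$\OO_L[\![T]\!]\subset\OO_\Omega$, and that the reduction map restricts on this
subring to $\OO_L[\![T]\!]\to k$, $T\mapsto 0$.

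\subsubsection{Change of generators}
The product $ghw$ is a period of $\alpha$. By Sections \ref{residual} and
\ref{tame}, $\tau_j(hw)/(hw)$ lies in $1+X\OO_\Omega[\![X]\!]$. So does its
inverse, hence multiplication by it does not change $\Ray$. By \eqref{period},
\begin{equation}\label{step1}
T(\D^{\dagger}(\V),\rho)=\min_{0\le j\le r}\Ray(\tau_j(g)).
\end{equation}
Fix $j$, and set $z:=\tau_j(y)\ominus y$. We claim that
\begin{equation}\label{step2}
\Ray(\tau_j(g))=\min_i\Ray(\tau_j(y_i))=\min_i\Ray(z_i).
\end{equation}
Indeed, $\Ray(\tau_j(x))=1$ for all $x\in\B_\rho$, by Lemma \ref{divided}. The
first equality follows from \eqref{ring} and (i), on applying the ring
homomorphism $\tau_j$ to the polynomial relations fixed above. The second
follows from \eqref{ring} applied to $z=\tau_j(y)\ominus y$ and
$\tau_j(y)=y\oplus z$.

\subsubsection{The lower bound}
We have $\|A\|\le\rho^{-d}$ and $\Fb(y)=y\oplus A$. Hence
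$\|y\|^p\le\max(\|y\|,\rho^{-d})$, which forces $\|y\|\le\rho^{-d}$. Applying
$\tau_j$ to \eqref{lifted} gives $\wp(y\oplus z)=\tau_j(A)$. So, with $b$ as in
Lemma \ref{increment},
\[
\wp(y\oplus z^*)\ominus\wp(y)=b^*\in\W_m(\OO_\Omega[\![X]\!]).
\]
By (ii) and Lemma \ref{integrality}, each $z_i^*$ lies in
$\OO_\Omega[\![X]\!]$. Since $|T|_\rho=\rho$, we get $\Ray(z_i)\ge\rho^d$ for
all $i$. This holds for every $j$, so \eqref{step1} and \eqref{step2} give
\[
\rho^d\le T(\D^{\dagger}(\V),\rho)\le1 .
\]
This proves the theorem when $d=0$.

\subsubsection{The upper bound}
Let $d>0$. By Lemma \ref{nonzero} we can choose $j$ with $\lambda_j\ne0$. Let
$\zeta$ be the reduction of $z^*$. By Lemmas \ref{integrality} and
\ref{increment},
\[
\wp(\zeta)=(0,\dots,0,\lambda_jX).
\]
A power series without constant term which equals its own $p$-th power is zero.
So \eqref{triangular} gives successively $\zeta_0=\dots=\zeta_{m-1}=0$, and then
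\[
\zeta_m^p-\zeta_m=\lambda_jX .
\]
Comparing degrees shows that $\zeta_m$ is not a polynomial. Thus infinitely many
coefficients of $z_m^*$ have absolute value $1$, and $\Ray(z_m)=\rho^d$. By
\eqref{step1} and \eqref{step2}, $T(\D^{\dagger}(\V),\rho)\le\rho^d$. This
completes the proof of Theorem \ref{main}.\qed

\end{document}
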